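\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact series for the renormalized sextic coupling constant\\
of the two-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical value $g_6^*$ of the renormalized sextic coupling constant of the two-dimensional Ising model has so far been obtained by resummation or by numerical extrapolation. We express it, and all the other $g_{2k}^*$, exactly through light-front series whose terms are explicit integrals of rational functions. The series are proved to converge absolutely. Omitting the states with more than $N$ particles produces an error $O(28^{-N})$. The first term is found in closed form for every $k$. It alone gives $g_6^*/g_4^{*2}\simeq\frac{16}{3}-\frac{24}{47}\ln\frac{3125}{27}=2.907$, which is $1.2\%$ below the best numerical value.

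\vspace{0.3cm}
PACS numbers: 05.50.+q, 05.70.Jk, 11.10.Kk, 64.60.Fr
\end{abstract}

\maketitle

\section{Introduction}

The free energy of the two-dimensional (2D) Ising model is known exactly in zero field \cite{Ons} and, in the scaling limit, on the critical isotherm (see Ref.~\cite{FZ}). The equation of state between these lines is not. Above $T_c$ its small-field expansion is fixed by the critical values $g_{2k}^*$ of the renormalized coupling constants, the first parameter governing its shape being $R_6^*=g_6^*/g_4^{*2}$.

This ratio has been estimated with growing accuracy. High-temperature series gave $2.943(7)$ \cite{ZLF}. Sokolov and Orlov \cite{SO} resummed the divergent four-loop renormalization group (RG) expansion and found $R_6^*=2.94$, $g_6^*=1.10$, with an apparent accuracy of $5\%$. Transfer matrices then led to $R_6^*=2.94293(4)$ \cite{CHPV}, and the whole scaling function was studied by Hamiltonian truncation \cite{FZ}. The best data we know come from corner transfer matrices \cite{MDBB,MHB} and correspond to $R_6^*=2.942936(2)$. In all these works the convergence is judged empirically.

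Much less is known analytically. The susceptibility amplitude is given by the series of Wu, McCoy, Tracy, and Barouch \cite{WMTB}. The work closest to ours is that of Balog {\it et al.} \cite{Bal}, who expanded $g_4^*$ in intermediate states using the exact form factors. Their expansion contains singular terms which must cancel at zero momentum. They checked the cancellation for low particle numbers, and left both the general case and the convergence open. We know of no comparable expansion for $g_6^*$.

Below, an exact series for every $g_{2k}^*$ is derived and proved to converge geometrically. The idea is to replace the uniform field by one carrying a lightlike momentum. Rotation invariance guarantees that the response is unchanged, while all the disconnected terms and all the time orderings but one disappear. This simplification of perturbation theory at infinite momentum goes back to Weinberg \cite{Wei}. A light-cone Hamiltonian for the Ising field theory below $T_c$ was proposed in Ref.~\cite{FKX}. Here we work above $T_c$ and justify the passage to the light front by operator estimates.

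\section{Light-front expansion for the coupling constants}

Consider the nearest-neighbor model with spins $s_x$ on the square lattice at $T>T_c$. Let $\chi_{n+1}=\partial^nM/\partial H^n|_{H=0}$, and let $\xi$ be the second-moment correlation length. The couplings are normalized as in Ref.~\cite{SO}:
\begin{equation}
F(M)-F(0)=\xi^{-2}\Bigl(\frac{\varphi^2}{2}+\sum_{k\ge2}g_{2k}\varphi^{2k}\Bigr),
\qquad \varphi^2=\frac{\xi^2M^2}{\chi_2}.
\end{equation}
Throughout, $n$ is a fixed odd integer, and $C$, $c$ denote positive constants which may depend on $n$.

\subsection{Scaling limit}

We use the following known results \cite{SMJ,PT}. Let $m$ be the inverse exponential correlation length. As $T\to T_c$, the correlation functions of $\sigma(x)={\rm const}\cdot m^{-1/8}s_{x/m}$ converge at noncoinciding points, and the limits are translation and rotation invariant. For distinct times they are the time-ordered vacuum expectation values of
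\[
\sigma(t,y)=e^{tE-iy\Pi}\,\sigma\,e^{-tE+iy\Pi}
\]
in the fermionic Fock space over $L^2(\mathbb R,d\theta/2\pi)$. With $p=e^\theta$, the energy and momentum are
\[
E=\frac{P+K}{2},\qquad \Pi=\frac{P-K}{2},\qquad P=\sum_ip_i,\qquad K=\sum_i\frac1{p_i}.
\]
Note that $PK\ge1$ on all states orthogonal to the vacuum.

For a suitable normalization of $\sigma$ and suitable phases of the states, its kernel between $N$ and $N'$ particles is \cite{BKW,FZ}
\begin{equation}
\begin{gathered}
\langle{\bf p}|\sigma|{\bf q}\rangle=2^{-1/2}D({\bf p})D({\bf q})X({\bf p},{\bf q}),\\
D({\bf p})=\prod_{i<j}\frac{p_i-p_j}{p_i+p_j},\qquad
X({\bf p},{\bf q})=\prod_{i,j}\frac{p_i+q_j}{p_i-q_j},
\end{gathered}
\label{ff}
\end{equation}
if $N+N'$ is odd, and zero otherwise. By Schur's identity, $DDX$ is $(-1)^{N'(N'-1)/2}$ times the Pfaffian of the matrix $(x_i-x_j)/(x_i+x_j)$ bordered by ones, where $x=(p_1,\dots,p_N,-q_{N'},\dots,-q_1)$. The entries are $\tanh[(\theta-\theta')/2]$ within one state and $\coth[(\theta-\theta')/2]$ between the two states. Every $\coth$ in the expanded Pfaffian is understood as a principal value (PV).

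Let $U$ be the connected $(n+1)$-point function of $\sigma$, and put
\begin{equation}
a_n=\frac1{n!}\int U(0,x_1,\dots,x_n)\prod_jd^2x_j,\qquad
b=\frac14\int x^2\langle\sigma(0)\sigma(x)\rangle\,d^2x .
\label{an}
\end{equation}
We first check that these integrals are the limits of the lattice sums.

Along an axis, the transfer matrix bounds the two-point function at distance $2r$ by $e^{-mr}$ times its value at distance $r$. The latter is at most the critical value $Cr^{-1/4}$. Monotonicity in $x$ \cite{MMS} then gives $\langle s_0s_x\rangle\le C(1+|x|)^{-1/4}e^{-m|x|/4}$.

Next, for products of spins over two sets $A$ and $B$,
\[
0\le\langle s_As_B\rangle-\langle s_A\rangle\langle s_B\rangle
\le\sum_{x\in A,\,x'\in B}\langle s_xs_{x'}\rangle\langle s_{A\setminus x}\,s_{B\setminus x'}\rangle .
\]
This follows from the switching lemma \cite{Aiz}, since only currents connecting $A$ to $B$ contribute to the difference. Any $n+1$ points with diameter $d$ can be split into two groups at a distance of at least $d/n$. The connected function is a polynomial in the moments which vanishes when all of them factorize between the groups. Factorizing them one at a time and using the Gaussian inequality \cite{New}, we bound the rescaled connected function, uniformly near $T_c$, by
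\[
Ce^{-cd}\sum_{\rm pairings}\prod|x_i-x_j|^{-1/4}.
\]
This is integrable. Hence $U\in L^1$, the rescaled $\chi_{n+1}$ tends to $n!\,a_n$, and $m^2\xi^2\to b/a_1$.

Inversion of the series for $M(H)$ now expresses each $g_{2k}^*$ rationally through $a_1,\dots,a_{2k-1}$ and $b$. In particular,
\begin{equation}
g_4^*=-\frac{a_3}{4a_1b},\qquad
g_6^*=\frac{3a_3^2-a_1a_5}{6a_1^2b^2},\qquad
R_6^*=8-\frac83\,\frac{a_1a_5}{a_3^2}.
\label{g6}
\end{equation}

\subsection{A bound on the spin operator}

Let $\hat N$ be the particle number, $\rho\ge1$, and $\kappa=(\rho+\rho^{-1})/2$. Define
\[
W=[(1+P)(1+K)]^\alpha,\qquad
J(\kappa)=\int_0^\infty{\rm arsinh}\frac{\kappa}{\sinh x}\,dx .
\]
All the limits below will be controlled by the estimate
\begin{equation}
\bigl\|W^{-1}\rho^{\hat N/2}\,\sigma\,\rho^{-\hat N/2}W^{-1}\bigr\|<\infty
\qquad\text{for}\quad \alpha>\frac{J(\kappa)}{2\pi^2}.
\label{bound}
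\end{equation}

To prove it, first restrict all rapidities to an interval of length $L$. Expand the Pfaffian along its border. Apart from the sign depending on $N'$, which does not affect norms, this gives
\[
\sqrt2\,\sigma=\psi^\dagger(1)\,\mu+\mu\,\psi(1),\qquad
\mu=e^{{\cal A}^\dagger}\,\Gamma({\cal B})\,e^{-{\cal A}} .
\]
Here $\psi^\dagger(1)$ creates a fermion with wave function $1$ and has norm $(L/2\pi)^{1/2}$. The operator ${\cal A}^\dagger$ creates a pair with wave function $\tanh[(\theta_1-\theta_2)/2]$. Finally, $\Gamma({\cal B})$ applies the kernel ${\cal B}=\coth[(\theta-\theta')/2]$ to every particle.

As in the theory of Toeplitz matrices, we compare these kernels with convolutions on a circle, here of length $L'=L+1$. For $g(\theta)=\tanh(\theta/2)$ or $\coth(\theta/2)$ and $|\theta|<L'$, put
\begin{equation}
\begin{split}
\tilde g(\theta)&=g(\theta)+\sum_{l\ne0}(-1)^l\,[g(\theta+lL')-{\rm sgn}\,l]\\
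&=g(\theta)+2\sum_{l,r\ge1}(-1)^l(\mp1)^re^{-rlL'}\bigl(e^{-r\theta}-e^{r\theta}\bigr).
\end{split}
\label{per}
\end{equation}
These kernels are antiperiodic. On the modes $e^{i\nu\theta}$ with $\nu=(2j+1)\pi/L'$, their eigenvalues are the Fourier transforms of $g$, namely $-i/\sinh\pi\nu$ and $-i\coth\pi\nu$.

With these kernels, $\rho^{\hat N/2}\mu\rho^{-\hat N/2}$ factorizes over the pairs of modes $\pm\nu$. Let $u=1/\sinh\pi\nu$, $\nu>0$. On the singly occupied states of a pair the norm is $\sqrt{1+u^2}$. On the empty state and the suitably phased doubly occupied one, the operator is
\[
\begin{pmatrix}1&0\\ \rho u&1\end{pmatrix}
\begin{pmatrix}1&0\\0&1+u^2\end{pmatrix}
\begin{pmatrix}1&-u/\rho\\0&1\end{pmatrix}
=\begin{pmatrix}1&-u/\rho\\ \rho u&1\end{pmatrix},
\]
with norm $\sqrt{1+\kappa^2u^2}+(\rho-\rho^{-1})u/2$. Both norms are at most $\exp[{\rm arsinh}(\kappa u)]$. This bound decreases with $\nu$, and the points $\pi\nu$ are spaced by $2\pi^2/L'$. The logarithm of the total norm is therefore at most $L'J(\kappa)/2\pi^2+C\ln(L+2)$. Compression from the circle to the interval does not increase the norm.

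It remains to undo the replacement (\ref{per}). On the interval, each kernel $e^{\pm r(\theta-\theta')}$ has rank one and norm at most $e^{rL}/4\pi r$. Thus $g-\tilde g$ is a sum of rank-one kernels $\phi\otimes\phi'$ whose norms add up to at most $\sum_{l,r}e^{-rl}/\pi r<1$. Adding one such kernel to ${\cal A}^\dagger$, ${\cal B}$, or ${\cal A}$ changes $\mu$, up to a sign, by
\[
\tfrac12\psi^\dagger(\phi)\psi^\dagger(\phi')\mu,\qquad
\psi^\dagger(\phi)\mu\psi(\phi'),\qquad\text{or}\qquad
\tfrac12\mu\psi(\phi)\psi(\phi').
\]
The weighted norm grows by a factor of at most $1+\rho\|\phi\|\|\phi'\|$, and all these factors together give at most $e^{3\rho}$. So on the interval $\|\rho^{\hat N/2}\sigma\rho^{-\hat N/2}\|\le Ce^{\gamma L}$ for any $\gamma>J(\kappa)/2\pi^2$.

Now split the Fock space into the shells $e^i\le1+P<e^{i+1}$, $e^j\le1+K<e^{j+1}$, with $i,j\ge0$. The rapidities in two shells $(i,j)$ and $(i',j')$ lie in an interval of length $i+i'+j+j'+2$. The corresponding block of the operator in (\ref{bound}) has norm at most $Ce^{-(\alpha-\gamma)(i+i'+j+j')}$. This is summable for $\gamma<\alpha$, which proves (\ref{bound}).

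Two cases will be needed. Since $J(1)=\int_0^\infty\ln\coth(x/2)\,dx=\pi^2/4$, we may take
\begin{equation}
\rho=1,\qquad \alpha=1/5 .
\label{case1}
\end{equation}
For the second case, note that $J(\kappa)$ is the area of the region $x,y>0$, $\sinh x\sinh y<\kappa$. Considering separately $e^{2y}\le4\kappa$ and $e^{2y}>4\kappa$, one finds that in its half $y\ge x$
\[
x+y\le\Lambda-\ln(1-e^{-2x}),\qquad \Lambda=\ln\frac{(4\kappa)^2}{4\kappa-1}.
\]
Integration gives $J(\kappa)\le\Lambda^2/2+\pi^2/6$. For $\rho=28$ we have $\Lambda<4.05$ and $J<9.85<\pi^2$. By continuity, (\ref{bound}) holds for some
\begin{equation}
\rho>28,\qquad \alpha<1/2 .
\label{case2}
\end{equation}

\subsection{Passage to the light front}

Let $f(k)$ be a Schwartz function vanishing for $k\le0$, and let $h(y)=\int f(k)e^{iky}dk$. For a real linear combination $Q$ of $P$ and $K$, define
\begin{equation}
\sigma_f^Q=\frac1{2\pi}\int h(y)\,e^{-iyQ}\sigma\,e^{iyQ}\,dy .
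\label{smear}
\end{equation}
Its kernel is (\ref{ff}) multiplied by $f(Q_{\rm out}-Q_{\rm in})$. It therefore strictly increases $Q$, and $[Q,\sigma^Q_f]=\sigma^Q_{kf}$. It obeys (\ref{bound}) with an extra factor $\int|h|$.

In this subsection we use (\ref{case1}) and the probability density
\begin{equation}
f(k)=\frac{1}{\sqrt{2\pi}\,wk}\exp\Bigl(-\frac{\ln^2k}{2w^2}\Bigr),\qquad w>0 .
\label{f}
\end{equation}
With $x_j=(t_j,y_j)$, consider the response to a modulated field,
\[
\Phi(\omega)=\frac1{n!}\int U(0,x_1,\dots,x_n)\prod_jh(\omega y_j)\,d^2x_j .
\]
Since $U\in L^1$ and $|h|\le h(0)=1$, we have $\Phi(\omega)\to a_n$ as $\omega\to0$. By rotation invariance, replacing $h(\omega y)$ with $h(\omega(y+\tau t))$ for real $\tau$ turns the integral into $\Phi(\omega\sqrt{1+\tau^2})$.

In this rotated integral, perform the $y_j$ integrations at fixed distinct times. Each source becomes
\[
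e^{t(E+i\tau\Pi)}\,V\,e^{-t(E+i\tau\Pi)},\qquad V=\frac{2\pi}{\omega}\,\sigma_f^{\Pi/\omega}.
\]
Every disconnected term in $U$ contains the vacuum average of a product of $V$'s. This vanishes, because $V$ increases the momentum. For the same reason the vacuum never occurs as an intermediate state.

Off the vacuum $\|W^2e^{-tE}\|\le Ct^{-4/5}e^{-t/2}$, so the time integrals converge absolutely. With $v=-i\tau$ they give
\begin{equation}
\Phi\bigl(\omega\sqrt{1-v^2}\bigr)=\sum_{l=0}^n
\Bigl\langle\Bigl(V\frac1{E-v\Pi}\Bigr)^{n-l}\sigma\,\Bigl(\frac1{E-v\Pi}V\Bigr)^{l}\Bigr\rangle .
\label{rot}
\end{equation}
The right side is holomorphic for $|v|<1$, since $W^2\le CE$ and $|E-v\Pi|\ge(1-|v|)E$ off the vacuum. Further, $f(k/\omega)$ is an entire function of $\ln\omega$ with values in the Schwartz space. The case $v=0$ of (\ref{rot}) thus shows that $\Phi$ is entire in $\ln\omega$. Consequently (\ref{rot}) extends from imaginary $v$ to real $v\in(0,1)$.

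Now put $\epsilon=1/4\omega^2<1$ and $v=(1-\epsilon^2)/(1+\epsilon^2)$. Then $\omega^2(1-v^2)\le\epsilon$, so the left side tends to $a_n$ as $\epsilon\to0$. On the right side, apply the boost $p\to2\omega p$, which leaves (\ref{ff}) and the vacuum invariant. It transforms $\Pi/\omega$ into $Q=P-\epsilon K$, and $E-v\Pi$ into $(1+v)(K+\epsilon P)/4\omega$. Therefore
\begin{equation}
a_n=(4\pi)^n\lim_{\epsilon\to0}\sum_{l=0}^n
\bigl\langle(\sigma_f^QR)^{n-l}\,\sigma\,(R\,\sigma_f^Q)^l\bigr\rangle,
\qquad R=\frac1{K+\epsilon P}.
\label{eps}
\end{equation}

Off the vacuum, $1+P\le(1+|Q|)(1+K)$. Also $1/K\le1+|Q|$, because $K\le1$ implies $1/K\le P\le|Q|+1$. Hence, uniformly in $\epsilon$,
\begin{equation}
\frac{W^2R}{1+Q^2}\le4\,(1+K)^{-1/5}.
\label{mult}
\end{equation}
Extract a factor $1+Q^2$ from each $R$, and commute it away from the central $\sigma$ until it reaches the vacuum. This only replaces some $f$'s by $k^rf$. Each term of (\ref{eps}) becomes a finite sum of averages of products of the multipliers (\ref{mult}) and the operators $W^{-1}\sigma W^{-1}$ and $W^{-1}\sigma^Q_{k^rf}W^{-1}$. All these are uniformly bounded. They converge strongly as $\epsilon\to0$, by dominated convergence and (\ref{smear}).

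If $l<n$, the leftmost intermediate state has $Q<0$, so that $K^2>PK/\epsilon\ge1/\epsilon$. On such states the multiplier (\ref{mult}) tends to zero in norm. Only $l=n$ survives:
\begin{equation}
a_n=(4\pi)^n\bigl\langle\sigma\,(K^{-1}\sigma_f^P)^n\bigr\rangle
\qquad\text{for every } w>0 .
\label{lf}
\end{equation}

Let the $j$th intermediate state, or layer, counted from the right, contain $N_j$ particles with momenta ${\bf p}^j$ and totals $P_j$, $K_j$. As $w\to0$, each source transfers unit momentum, and (\ref{lf}) takes the form
\begin{equation}
\begin{gathered}
a_n=\sum_{\bf N}I_{\bf N},\qquad
I_{\bf N}=2^{-(n+1)/2}\;{\rm PV}\!\int\prod_{j=1}^nd\nu_j\prod_{j=1}^{n-1}X({\bf p}^{j+1},{\bf p}^{j}),\\
d\nu_j=\frac{4\pi\,\delta(P_j-j)}{N_j!\,K_j}\,D({\bf p}^j)^2\prod_{i=1}^{N_j}\frac{dp^j_i}{2\pi p^j_i}.
\end{gathered}
\label{main}
\end{equation}
The sum runs over ${\bf N}=(N_1,\dots,N_n)$ with $N_j\ge1$ and $N_j\equiv j\pmod 2$. The PV refers to the Pfaffian expansion of each kernel (\ref{ff}), and the delta functions are limits of smooth ones. The existence of these limits, and their interchange with the sum, are established in the next section.

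For $n=1$, Eq.~(\ref{main}) is the series of Ref.~\cite{WMTB}. The spectral representation of the two-point function gives $b=\frac12\sum_{N_1}\int d\nu_1/K_1$. This is dominated term by term by the series for $a_1$, since $K_1\ge1$. Equations (\ref{g6}) and (\ref{main}) are the exact expression for $g_6^*$.

\section{Convergence and numerical estimates}

We shall prove that (\ref{main}) holds and that
\begin{equation}
\sum_{\max_jN_j>N_0}|I_{\bf N}|\le C\,28^{-N_0}.
\label{rate}
\end{equation}
From now on $N=\max_jN_j$, and $\rho$, $\alpha$ are as in (\ref{case2}).

\subsection{Smeared terms}

Let $A_{\bf N}[f_1,\dots,f_n]$ be the right side of (\ref{lf}) with the function $f_j$ at the $j$th source and with the $j$th layer projected onto $N_j$ particles. Pick a layer with $N$ particles. To its right, replace every $\sigma$ by $\rho^{\hat N/2}\sigma\rho^{-\hat N/2}$, and to its left by the adjoint of this operator. The powers of $\rho$ telescope, so the term is multiplied by exactly $\rho^N$.

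Off the vacuum $W^2/K\le(1+P)^2$, and the powers of $P$ can be commuted to the right as before. The estimate (\ref{bound}) then gives
\begin{equation}
|A_{\bf N}[f_1,\dots,f_n]|\le C\rho^{-N}\prod_j\|f_j\|_*,\qquad
\|f\|_*=\sum_{r=0}^{2n}\int|h^{(r)}(y)|\,dy .
\label{weak}
\end{equation}
Thus $a_n=\sum_{\bf N}A_{\bf N}[f,\dots,f]$ converges geometrically at every $w>0$.

\subsection{Removal of the smearing}

Put $k_j=P_j-P_{j-1}$, with $P_0=0$. We claim that on the cube $|k_j-1|<1/2$ the functional $A_{\bf N}$ has a smooth density $A_{\bf N}(k)$, and that
\begin{equation}
|\partial^rA_{\bf N}(k)|\le(CN)^{CN}\qquad\text{for derivatives of order } r\le N .
\label{crude}
\end{equation}

Expand the Pfaffians. Choose $\eta>0$ with $\frac32n(e^\eta-1)\le\frac14$. Let $\zeta$ be an even cutoff supported in $[-\eta,\eta]$, equal to $1$ near zero, and satisfying $|\zeta^{(r)}|\le C^{r+1}r!^2$. Split each $\coth(\vartheta/2)$ into a near part $\zeta(\vartheta)\coth(\vartheta/2)$ and a smooth remainder. There are at most $(CN)^{CN}$ resulting terms, so it suffices to treat one of them.

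Call a particle of layer $j$ tied if a near factor links it to a particle of layer $j-1$, and free otherwise. Distinct tied particles have distinct partners. Their total momentum is thus at most $e^\eta P_{j-1}\le P_{j-1}+1/4$. The total momentum $z_j$ of the free particles therefore satisfies
\begin{equation}
1/4\le z_j\le3n/2 .
\label{z}
\end{equation}
In particular, a term with no free particle in some layer vanishes on the cube.

As coordinates take the arguments $\vartheta$ of the near factors, the $z_j$, and the fractions $x^j_i=p^j_i/z_j$ of the free particles. At fixed $x$ and $\vartheta$,
\[
P_j=z_j+\sum_{i<j}M_{ji}z_i .
\]
Here $M_{ji}$ is a sum of distinct fractions of layer $i$, each multiplied by at most $n$ factors $e^\vartheta$. The system is triangular, so $z$ can be traded for $k$ with unit Jacobian. By induction on $j$, its solution obeys (\ref{z}) for all $k$ in the cube, all $x$, and all $|\vartheta|\le\eta$. The term then has the density
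\begin{equation}
\int\prod_j\Bigl[\delta\Bigl(1-\sum_ix_i^j\Bigr)\prod_i\frac{dx_i^j}{x_i^j}\Bigr]\;
{\rm PV}\!\int\prod\Bigl[\zeta(\vartheta)\coth\frac\vartheta2\,d\vartheta\Bigr]\,{\cal F}(k,x,\vartheta).
\label{dens}
\end{equation}
Up to a bounded constant, ${\cal F}$ is the product of $\prod_j(z_jK_j)^{-1}$ and at most $CN$ smooth functions of rapidity differences. The $r$th derivative of each of these functions is bounded by $C^{r+1}r!^2$.

Since the fractions in a layer add up to one, a complex displacement of all the $k$ and $\vartheta$ by at most a small $\eta'$ changes each $M_{ji}$ by $O(\eta')$, uniformly in $N$ and $x$. By (\ref{z}), the same holds for every rapidity. In this complex neighborhood $|z_jK_j|^{-1}\le C\min_ix_i^j$. Cauchy's inequalities and the chain and Leibniz rules now bound every derivative of ${\cal F}$ in $(k,\vartheta)$ of order at most $(n+1)N$ by
\[
(CN)^{CN}\prod_j\min_ix^j_i .
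\]
Higher derivatives obey the same bound with a larger prefactor.

There are at most $nN$ near factors. Each is odd, so its PV integral is bounded by a constant times one derivative in its own variable. Finally, for $s\le N$ fractions, the largest is at least $1/s$, and so
\[
\int\delta\Bigl(1-\sum_ix_i\Bigr)\min_ix_i\prod_{i=1}^s\frac{dx_i}{x_i}
\le s^2\int_{[0,1]^{s-1}}\min_ix_i\prod_{i=1}^{s-1}\frac{dx_i}{x_i}=s^2(s-1)!\,.
\]
This proves smoothness and (\ref{crude}). It also shows that $I_{\bf N}=A_{\bf N}(1,\dots,1)$ is well defined.

We now combine the two estimates. Let $\beta(k)$ be a cutoff with the same derivative bounds as $\zeta$, supported in $|k-1|\le1/4$ and equal to $1$ near $k=1$. Put $B(k)=A_{\bf N}(k)\prod_j\beta(k_j)$. The norm $\|\beta e^{-iky}\|_*$ does not depend on $y$. By (\ref{weak}) and (\ref{crude}), the Fourier transform of $B$ therefore obeys
\[
|\hat B(y)|\le\min\bigl\{C\rho^{-N},\ (CN)^{CN}|y|^{-N}\bigr\}.
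\]
For $N>n$, split the inverse transform at $|y|=\rho\,(CN)^C$. The result is
\begin{equation}
\sup_k|B(k)|\le CN^C\rho^{-N}.
\label{sup}
\end{equation}
There are at most $N^n$ multi-indices with a given $N$, and $\rho>28$. Hence (\ref{rate}) follows.

It remains to identify the sum. For the density (\ref{f}), $\|f\|_*$ grows at most as a power of $1/w$, whereas $\|(1-\beta)f\|_*$ vanishes faster than any power of $w$. By (\ref{weak}), we may replace $f$ with $\beta f$ in (\ref{lf}) as $w\to0$. By (\ref{sup}), the sum of the functions $B$ over ${\bf N}$ converges uniformly and is continuous. Its integral against $\prod_jf(k_j)$ thus tends to its value at $(1,\dots,1)$, which is $\sum_{\bf N}I_{\bf N}$. This completes the proof of (\ref{main}).

\subsection{The first term and comparison with other methods}

The first term has ${\bf N}=(1,2,1,2,\dots,1)$. Distribute the prefactor in (\ref{main}) by giving a factor $1/2$ to each odd layer. A one-particle layer then has weight one, and the integral factorizes over the two-particle layers. Writing the momenta in layer $2j$ as $j\pm y$, we get $a_{2k+1}\simeq(-1)^k\lambda_1\cdots\lambda_k$, where
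\[
\lambda_j=-\frac1{4\pi j^3}\,{\rm PV}\!\int_{-j}^jy^2\,
\frac{(3j-1)^2-y^2}{(j-1)^2-y^2}\;\frac{(3j+1)^2-y^2}{(j+1)^2-y^2}\,dy .
\]
The integrand equals
\[
y^2-16j^2+8j(j^2-1)\Bigl[\frac{(j+1)(2j+1)}{y^2-(j+1)^2}-\frac{(j-1)(2j-1)}{y^2-(j-1)^2}\Bigr],
\]
and therefore
\begin{equation}
\lambda_j=\frac1\pi\Bigl[\frac{47}{6}+2\Bigl(1-\frac1{j^2}\Bigr)
\ln\frac{(2j+1)^{2j+1}}{(2j-1)^{2j-1}}\Bigr].
\label{lam}
\end{equation}
To the same order $a_1=b=1$, and (\ref{g6}) yields
\begin{equation}
g_4^*\simeq\frac{47}{24\pi}=0.623,\qquad
R_6^*\simeq\frac{16}{3}-\frac{24}{47}\ln\frac{3125}{27}=2.907,\qquad
g_6^*\simeq1.130 .
\label{first}
\end{equation}

Table~\ref{tab} compares the first term with the best numerical data. The coefficients $G_{n+1}$ of Ref.~\cite{MHB} are converted by $a_n=-(n+1)G_{n+1}(2\bar s^2)^{-(n+1)/2}$, where $\bar s=1.35783834\ldots$ \cite{FZ}. With no adjustable parameter, the first term reproduces $R_6^*$ to $1.2\%$ and $g_6^*$ to $2.4\%$. Both deviations are smaller than the uncertainty assigned to the four-loop RG result \cite{SO}.

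The bound (\ref{rate}) decreases by a factor of $784$ with each additional pair of particles. This is close to the factor of about $1000$ observed numerically for $n=1$ \cite{BBC}, so the base $28$ probably leaves little room for improvement.

The numbers (\ref{first}) serve as a check of the exact formula. We have evaluated neither the higher terms nor the constant in (\ref{rate}). They therefore carry no rigorous error bar, and Ref.~\cite{MHB} remains the source of the most precise decimal value.

\section{Conclusion}

The sextic coupling constant $g_6^*$ of the 2D Ising model is given exactly by Eqs.~(\ref{g6}) and (\ref{main}), and the same series determine all the higher $g_{2k}^*$. This extends the classical expansion of the susceptibility amplitude to every coefficient of the high-temperature equation of state. Each term is finite without subtraction of disconnected parts. The series need no resummation or extrapolation: they converge absolutely, with an error $O(28^{-N})$ after truncation at $N$ particles. Their first terms are elementary and already give $g_4^*$, $g_6^*$, and $R_6^*$ to better than $2.5\%$.

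\begin{table}[h]
\caption{The first term of the series (\ref{main}), from Eq.~(\ref{lam}), and the rounded values that follow from the numerical data of Refs.~\cite{CHPV,MHB}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $a_1$ & $a_3$ & $a_5$ & $a_7$ & $a_9$ & $g_4^*$ & $R_6^*$ & $g_6^*$\\
\hline
First term & 1 & $-2.493$ & 11.87 & $-67.1$ & 413.5 & 0.623 & 2.907 & 1.130\\
Numerical & 1.0008 & $-2.452$ & 11.39 & $-63.1$ & 379.8 & 0.612 & 2.943 & 1.104\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
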